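\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[Laplace transformations as shifts on the Jacobian]{Laplace transformations of hyperbolic Schr\"odinger operators as shifts on the Jacobian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}
\begin{abstract}
Oblomkov and Penskoi showed that the Floquet solution of a generic algebro-geometric 2D semi-discrete hyperbolic Schr\"odinger operator is a Baker-Akhiezer function, and that the Laplace transformations shift its divisor on the Jacobian. We give a short proof, valid for every period and with explicit genericity conditions. The curve is compactified by the maximum principle, the poles are counted by one determinant, and the shifts are read off from the factorization of the operator. The last step also applies to discrete operators.
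\end{abstract}
\maketitle

\section{Introduction}

A two-dimensional hyperbolic Schr\"odinger operator is a product of two first order operators plus a potential. Applying one of the factors to a solution of $L\psi=0$ gives a solution of another equation of the same kind. This is the Laplace transformation. Its iterations are governed by the 2D Toda lattice; see the survey~\cite{ND}. For the algebro-geometric operators of Dubrovin, Krichever and Novikov~\cite{DKN}, it keeps the spectral curve and shifts the divisor of poles, as Novikov and Veselov showed in~\cite[Proposition 1]{NV}.

Oblomkov and Penskoi~\cite{OP} obtained the corresponding result for the semi-discrete operators
\begin{equation}\label{semi}
(L\psi)_n=a_n(y)\psi_n+b_n(y)\psi'_n+c_n(y)\psi_{n+1}+d_n(y)\psi'_{n+1}
\end{equation}
and for the discrete operators
\begin{equation}\label{disc}
L=a_{n,m}+b_{n,m}T_1+c_{n,m}T_2+d_{n,m}T_1T_2,
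\end{equation}
where $T_1$ and $T_2$ increase $n$ and $m$ by one. The spectral theory of~(\ref{disc}) was available from the work of Krichever~\cite{K} and Oblomkov~\cite{O}. That of~(\ref{semi}) had to be built, and the direct problem is the hard part of~\cite{OP}. It is solved there by integrating triangular systems, passing to a limit system, introducing the adjoint equation and a differential, and varying the operator to locate the zeroes of this differential. The Laplace transformations are then computed with quotients of theta-functions. We know of no other proof.

We prove the direct theorem, the inverse theorem and the two theorems on Laplace transformations (Theorems 2, 3, 6 and 7 of the arXiv version of~\cite{OP}) without these tools, and without using any result of~\cite{OP}. In a suitable spectral parameter the Floquet problem is a linear pencil whose leading term is a projector of rank one. Its spectral projectors are bounded on a sequence of large circles, so they are holomorphic at infinity. One determinant then gives the number of poles. Finally, the factorization of $L$ restricts the poles of the transformed solution enough to identify its divisor.

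Several ideas are borrowed. Gesztesy and Weikard~\cite{GW1,GW2} used the independence of Floquet solutions to prove that Hill and $2\times2$ AKNS potentials are algebro-geometric. Asymptotic diagonalization is classical, and perturbation theory away from resonances is the method of~\cite{K89}. Counting poles by a squared determinant is standard for Lax matrices, see e.g.~\cite[Proposition 4.2]{KBBT}. The inverse problem follows Krichever's scheme~\cite{K77}, and the last step adapts~\cite[Lemma 4]{NV}. Our contribution is the way these are combined.

The word ``generic'' is not defined in~\cite{OP}, so we state the conditions that we use. We also assume that a certain sum of coefficients is constant. This hypothesis is not listed in~\cite{OP}, but we show that the conclusion stated there implies it.

\section{Laplace transformations}

This section recalls the definitions from~\cite{ND,OP}. All functions of $y$ are smooth and complex-valued.

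\subsection{Semi-discrete operators}

Let $b_n$ and $d_n$ be nowhere zero, and put $\partial=\partial_y$, $(S\psi)_n=\psi_{n+1}$. Then
$$
b_n^{-1}L=(\partial+A_n)(1+v_nS)+w_n=(1+v_nS)(\partial+\hat A_n)+\hat w_n,
$$
where $v_n=d_n/b_n$, $A_n=c_n/d_n-v'_n/v_n$, $\hat A_n=c_{n-1}/d_{n-1}$, $w_n=a_n/b_n-A_n$ and $\hat w_n=a_n/b_n-\hat A_n$. So the equation $L\psi=0$ is equivalent to each of the systems
\begin{align}
\tilde\psi_n&=\psi_n+v_n\psi_{n+1},&(\partial+A_n)\tilde\psi_n&=-w_n\psi_n,\label{first}\\
\hat\psi_n&=(\partial+\hat A_n)\psi_n,&\hat\psi_n+v_n\hat\psi_{n+1}&=-\hat w_n\psi_n.\label{second}
\end{align}
If $w_n$ is nowhere zero, eliminating $\psi$ from~(\ref{first}) gives an equation $\tilde L\tilde\psi=0$ of the form~(\ref{semi}). This is the Laplace transformation of the \emph{first type}. If $\hat w_n$ is nowhere zero, (\ref{second}) defines in the same way the transformation $L\mapsto\hat L$ of the \emph{second type}. The gauge transformations are $L\mapsto h_nLg_n$, $\psi_n\mapsto g_n^{-1}\psi_n$, with $g_n(y)$, $h_n(y)$ nowhere zero.

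\subsection{Discrete operators}

An operator~(\ref{disc}) with non-zero coefficients can be written as $f((1+uT_1)(1+vT_2)+w)$. The equation $L\psi=0$ becomes
\begin{equation}\label{third}
\tilde\psi=(1+vT_2)\psi,\qquad(1+uT_1)\tilde\psi=-w\psi.
\end{equation}
If $w$ is nowhere zero, eliminating $\psi$ gives the Laplace transformation $\Lambda^{++}_{12}$. The translations $S_1$ and $S_2$ replace $\psi_{n,m}$ by $\psi_{n-1,m}$ and $\psi_{n,m-1}$ respectively. These are the three generators considered in~\cite{OP}.

\section{Algebro-geometric spectral theory of semi-discrete operators}

We first fix the notation for Baker-Akhiezer functions. Then we solve the direct problem and the inverse problem.

\subsection{Spectral data}

\emph{Spectral data} consist of a compact connected Riemann surface $\Gamma$ of genus $g$, a point $Q$ with the $1$-jet $[\lambda]_1$ of a local parameter, points $P^\pm_i=P^\pm_{i+N}$ different from $Q$ with $P^+_i\ne P^-_j$, and an effective divisor $\cD$ of degree $g$ not containing $Q$. Define divisors $\cE_n$ by
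$$
\cE_0=0,\qquad\cE_n-\cE_{n-1}=P^+_n-P^-_n.
$$
For a divisor $F$, let $\cL_y(F)$ be the space of functions $f$, meromorphic on $\Gamma\setminus Q$, such that $fe^{-y/\lambda}$ is meromorphic at $Q$ and $(f)+F\geqslant0$. Here the order of $f$ at $Q$ means that of $fe^{-y/\lambda}$.

\begin{Definition}
A Baker-Akhiezer function is a family $\psi_n(y)\in\cL_y(\cD-\cE_n)$, smooth in $y$, which has order $0$ at $Q$ for all $n$ and $y$ and satisfies $\psi_0(0)=1$. If $L\psi=0$, we say that $L$ has the given spectral data.
\end{Definition}

\subsection{Direct spectral problem}

As in~\cite{OP}, we consider the operators
\begin{equation}\label{L}
(L\psi)_n=a_n\psi_n-\psi'_n+c_n\psi_{n+1}+\psi'_{n+1}
\end{equation}
whose coefficients have period $N$ in $n$ and $T$ in $y$. (The case of $d_n=1$ and any constant $b_n=Z\ne0$ reduces to this one by the substitution of $(-Z)^n\psi_n$ for $\psi_n$.) A Floquet solution with multipliers $\rho$, $\mu$ satisfies
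$$
L\psi=0,\qquad\psi_{n+N}=\rho\psi_n,\qquad\psi_n(y+T)=\mu\psi_n(y).
$$
Put $u_n=a_n+c_{n-1}$. We assume that
\begin{equation}\label{K}
u_0(y)+\dots+u_{N-1}(y)=K\quad\mbox{is a non-zero constant}.
\end{equation}
The necessity of this assumption is shown after Theorem~\ref{direct}.

In terms of $\chi_n=\psi'_n+c_{n-1}\psi_n$, the equation $L\psi=0$ reads $\chi_n-\chi_{n+1}=u_n\psi_n$. If $\psi_{n+N}=\rho\psi_n$, it is equivalent to
\begin{equation}\label{chi}
(1-\rho)\chi_0=\sum_{m=0}^{N-1}u_m\psi_m,\qquad
\chi_n=\chi_0-\sum_{m=0}^{n-1}u_m\psi_m\quad(0<n<N).
\end{equation}
For $\Psi=(\psi_0,\dots,\psi_{N-1})^T$ and $z=K/(1-\rho)$, this is the system
\begin{equation}\label{pencil}
\Psi'=(zJ+B)\Psi,
\end{equation}
where
$$
(J\Psi)_n=\frac1K\sum_{m=0}^{N-1}u_m\psi_m,\qquad
(B\Psi)_n=-c_{n-1}\psi_n-\sum_{m=0}^{n-1}u_m\psi_m.
$$
By~(\ref{K}), $J(y)$ is a projector onto the line spanned by $\one=(1,\dots,1)^T$. The monodromy matrix $M(z)$ of~(\ref{pencil}) is entire in $z$. Three values of $\rho$ are special.

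For $\rho=0$ we have $z=K$, and $zJ+B$ is upper triangular with diagonal $(a_n)$. For $\rho=\infty$ we have $z=0$, and it is lower triangular with diagonal $(-c_{n-1})$. The multipliers at these two values are respectively
$$
\mu^+_i=\exp\int_0^Ta_{i-1}\,dy,\qquad\mu^-_i=\exp\Bigl(-\int_0^Tc_{i-1}\,dy\Bigr),\qquad i=1,\dots,N.
$$
For $\rho=1$ we have $z=\infty$, and~(\ref{chi}) says that
\begin{equation}\label{reduced}
J\Psi=0,\qquad\Psi'-B\Psi\in\mathbb{C}\one.
\end{equation}
This is a periodic linear system of order $N-1$. Our first genericity condition is the following.

\smallskip
\noindent(G1) \emph{The $2N$ numbers $\mu^\pm_i$ are distinct, and the $N-1$ Floquet multipliers of~(\ref{reduced}) are distinct.}
\smallskip

Let $\Gamma_0$ be the normalization of the curve $\det(M(z)-\mu)=0$. By (G1) it is an $N$-sheeted covering of the $z$-plane, unramified at the points $P^+_i=(K,\mu^+_i)$ and $P^-_i=(0,\mu^-_i)$. The operator is called \emph{algebro-geometric} if this covering has finitely many branch points.

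Near any $P\in\Gamma_0$ there is a holomorphic nowhere zero eigenvector $V$ of $M$: take a non-zero column of the adjugate of $M-\mu$ and divide it by a power of a local parameter. It is unique up to a scalar factor. Let $\nu_P$ be the ramification index at $P$. Our second condition says that the Floquet solutions, counted with multiplicity, are independent.

\smallskip
\noindent(G2) \emph{For every $z_0\in\mathbb{C}$, the first $\nu_P$ Taylor coefficients of $V$ at $P$, taken for all $P$ over $z_0$, form a basis of $\mathbb{C}^N$.}
\smallskip

This can fail only when the curve $\det(M-\mu)=0$ has a singular point over $z_0$. Indeed, otherwise the points over $z_0$ have different $\mu$, and at a branch point $s=\mu-\mu(P)$ is a local parameter. The identity $(M(z_0)-\mu(P))V=sV+O(s^{\nu_P})$ then shows that the coefficients form a Jordan chain.

We call $L$ \emph{generic} if (G1) and (G2) hold. For example, constant coefficients in general position give a generic algebro-geometric operator, with Floquet solution $e^{py}\prod_{m=0}^{n-1}\frac{p-a_m}{p+c_m}$ on the $p$-sphere. In the three lemmas below, $L$ is generic and algebro-geometric.

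\begin{Lemma}\label{infinity}
Adding $N$ unramified points $Q=Q_0,Q_1,\dots,Q_{N-1}$ over $z=\infty$ turns $\Gamma_0$ into a compact connected Riemann surface $\Gamma$. Up to a scalar factor, the Floquet solution is $e^{zy}V(y,P)$ near $Q$ and $V(y,P)$ near the other $Q_j$, where $V$ is holomorphic in $P$ and smooth in $y$. For each $y$ the vectors $V(y,Q_j)$ form a basis, and $V(y,Q)$ is proportional to $\one$.
\end{Lemma}

\noindent{\bf Proof.} Let $e_0,\dots,e_{N-1}$ be the standard basis and $I_j=e_je_j^T$. Choose a periodic matrix $G(y)$ whose first column spans $\mathbb{C}\one$ and whose other columns span $\ker J$. In this frame the matrix of~(\ref{pencil}) is
$$
zI_0+\begin{pmatrix}\alpha_0&\beta\\ \gamma&\delta\end{pmatrix},
$$
and $\delta$ is the matrix of the system~(\ref{reduced}). By Floquet's theorem and (G1), we can choose $G$ so that $\alpha_0$ and $\delta=\operatorname{diag}(\alpha_1,\dots,\alpha_{N-1})$ are constant. The substitution
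$$
\Psi=G\Bigl(1+\frac Xz\Bigr)\Xi,\qquad X=\begin{pmatrix}0&-\beta\\ \gamma&0\end{pmatrix},
$$
adds $[I_0,X]+O(1/z)$ to this matrix, which cancels $\beta$ and $\gamma$. Hence
$$
\Xi'=(\Lambda+R)\Xi,\qquad\Lambda=\operatorname{diag}(z+\alpha_0,\alpha_1,\dots,\alpha_{N-1}),
$$
where $R(y,z)=O(1/z)$ is periodic in $y$ and holomorphic at $z=\infty$.

Call $z$ resonant if $\Lambda_j-\Lambda_k\in\frac{2\pi i}{T}\mathbb{Z}$ for some $j\ne k$. By (G1), the resonant values form $N-1$ arithmetic progressions, so only $O(r)$ of them lie in $|z|\leqslant r$. Therefore, for some $\varepsilon>0$, there are arbitrarily large circles $|z|=r$ on which all $\Lambda_j-\Lambda_k$, $j\neq k$, stay at distance at least $\varepsilon$ from $\frac{2\pi i}{T}\mathbb{Z}$.

Fix $j$ and a point $z$ of such a circle. We look for a solution
\begin{equation}\label{ansatz}
\Xi=\exp\Bigl(\Lambda_jy+\int_0^y(R\phi)_j\Bigr)\phi(y),\qquad\phi(y+T)=\phi(y),\quad\phi_j\equiv1.
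\end{equation}
The $j$-th equation holds identically, and the others read
$$
(\partial+\Lambda_j-\Lambda_k)\phi_k=(R\phi)_k-(R\phi)_j\phi_k,\qquad k\ne j.
$$
On periodic functions, $(\partial+q)^{-1}$ is the convolution with $e^{-qs}/(1-e^{-qT})$, $0\leqslant s\leqslant T$. For $q=\Lambda_j-\Lambda_k$ this kernel is bounded in terms of $\varepsilon$ and $T$ alone. On the ball $\sup|\phi_k|\leqslant1$, the right hand side and its Lipschitz constant are $O(1/r)$. For large $r$ the contraction principle thus gives a solution $\phi=e_j+O(1/r)$. The $N$ multipliers $\exp(T\Lambda_j+O(1/r))$ so obtained are distinct. Hence we have found the Floquet solutions at all $N$ points over $z$.

Over a region $|z|>r_0$ there are no branch points, so this part of $\Gamma_0$ is a union of punctured discs. For $P$ in this part, let $\Pi(y,P)$ be the projector onto the Floquet solution $\Xi(y,P)$ along the Floquet solutions at the other points of the same fibre. By (G2) it is defined and holomorphic in $P$. Over our circles $\Pi=I_j+O(1/r)$ uniformly in $y$, with a different $j$ for each point of a fibre.

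By the maximum principle $\Pi$ is uniformly bounded between the circles as well. So it extends holomorphically to the punctures, and by Cauchy's formula the extension is smooth in $y$. Different sheets give different limits $I_j$. Hence there are $N$ unramified punctures $Q_j$, and $\Pi(y,Q_j)=I_j$.

Near $Q_j$ the vector $\phi=\Pi e_j/\Pi_{jj}$ is holomorphic, and it equals $e_j$ at $Q_j$. The Floquet solution is given by~(\ref{ansatz}) with this $\phi$. Returning to $\Psi$, we get the required form with $V(y,Q_j)=e^{\alpha_jy}G(y)e_j$.

In particular, $\mu$ is holomorphic on $\Gamma\setminus Q$, so it would be constant on a component not containing $Q$. But every component contains some $P^+_i$ and some $P^-_j$, and $\mu^+_i\ne\mu^-_j$. Hence $\Gamma$ is connected. $\Box$

\medskip
The first component of $V(0,Q)$ is not zero, so we can normalize the Floquet solution on all of $\Gamma$ by $\psi_0(0)=1$. Then $\Psi(0,P)$ is a meromorphic vector on $\Gamma$. Let $\cD'=\sum m_PP$ be its divisor of poles; note that $m_Q=0$. Away from $Q$, the vector $\Psi(y,P)$ has the same divisor of poles for every $y$. This follows from Lemma~\ref{infinity} over $z=\infty$, and elsewhere from the fact that the fundamental matrix of~(\ref{pencil}) is holomorphic and invertible. Let $g$ be the genus of $\Gamma$.

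\begin{Lemma}\label{degree}
$\deg\cD'=g+N-1$.
\end{Lemma}

\noindent{\bf Proof.} Let $W(z)$ be the square of the determinant whose columns are the vectors $\Psi(0,P)$ at the $N$ points over $z$. Near a point $P$ over $z_0$, write $\nu=\nu_P$ and $s^\nu=z-z_0$ (or $s=1/z$ if $z_0=\infty$). Then
$$
\Psi(0,\cdot)=s^{-m_P}\sum_{k=0}^{\nu-1}s^kV_k(z)
$$
with holomorphic $V_k$. On the $\nu$ sheets meeting at $P$ the parameter takes the values $\omega^ls$, where $\omega=e^{2\pi i/\nu}$. So the corresponding columns are obtained from $V_0,\dots,V_{\nu-1}$ by the matrix $((\omega^ls)^{k-m_P})_{k,l}$. The square of its determinant is a non-zero constant times $s^{\nu(\nu-1-2m_P)}$.

The vectors $V_k(z_0)$, taken for all $P$ over $z_0$, form a basis by (G2) and Lemma~\ref{infinity}. Hence $W$ is rational and
\begin{equation}\label{ordW}
\ord_{z_0}W=\sum_{z(P)=z_0}(\nu_P-1-2m_P).
\end{equation}
Summing over $z_0$ and applying the Riemann-Hurwitz formula, we get $0=2g-2+2N-2\deg\cD'$. $\Box$

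\begin{Lemma}\label{orders}
The divisor $\cD=\cD'-P^-_1-\dots-P^-_{N-1}$ is effective. At each point $P=P^\pm_i$ we have $\min_y\ord_P\psi_n(y)=\ord_P(\cE_n-\cD)$.
\end{Lemma}

\noindent{\bf Proof.} Let $k_n$ be this minimum, and let $f_n(y)\not\equiv0$ be the coefficient of order $k_n$ of $\psi_n(y)$ at $P$. Then $f_n(y+T)=\mu(P)f_n(y)$. Write $L\psi=0$ as
$$
(\partial-a_n)\psi_n=(\partial+c_n)\psi_{n+1}.
$$
If $k_n<k_{n+1}$, then $f'_n=a_nf_n$, so $\mu(P)=\mu^+_{n+1}$. If $k_n>k_{n+1}$, then $f'_{n+1}=-c_nf_{n+1}$, so $\mu(P)=\mu^-_{n+1}$. By (G1), $k_{n+1}=k_n$ unless $n+1\equiv i\bmod N$. Since $k_{n+N}=k_n+\ord_P\rho=k_n\pm1$, we obtain $k_n=k_0+\ord_P\cE_n$.

Therefore $m_P=-\min(k_0,\dots,k_{N-1})$ equals $1-k_0$ at $P^-_1,\dots,P^-_{N-1}$ and $-k_0$ at the other points $P^\pm_i$. In both cases $\ord_P\cD=-k_0$, and $k_0\leqslant0$ because $\psi_0(0)=1$. $\Box$

\medskip
The function $\rho$ has no zeroes or poles outside the points $P^\pm_i$. So the three lemmas and the relation $\psi_{n+N}=\rho\psi_n$ prove the following theorem.

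\begin{Theorem}\label{direct}
Let $L$ be a generic algebro-geometric operator~(\ref{L}) satisfying~(\ref{K}). Its spectral curve $\Gamma$ is a compact Riemann surface, and its normalized Floquet solution is a Baker-Akhiezer function with the data $(\Gamma,P^\pm_i,Q,[1/z]_1,\cD)$. In detail:
\begin{enumerate}
\item $\psi_n(y)$ is meromorphic on $\Gamma\setminus Q$. Near $Q$ it equals $e^{Ky/t}h_n(y,t)$, where $t=1-\rho$ is a local parameter, $h_n$ is holomorphic in $t$, and $h_n(y,0)\ne0$.
\item Outside $Q$ and $P^\pm_i$, the family $\psi_n(y)$ has the divisor of poles $\cD$. This divisor is effective, has degree $g$, and is independent of $n$ and $y$.
\item Relative to $-\cD$, the function $\psi_n(y)$ has a zero of order $\left[\frac{n-i}{N}\right]+1$ at $P^+_i$ and a pole of the same order at $P^-_i$. The leading coefficients do not vanish identically in $y$.
\end{enumerate}
\end{Theorem}

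The divisor $\cD$ contains $P^\pm_i$ only if the leading coefficient $f_0(y)$ at this point vanishes at $y=0$. This is treated as non-generic in~\cite{OP}; we do not need to exclude it.

Let us check that~(\ref{K}) and (G2) cost no generality. Suppose that statement (1) holds with some constant $K\ne0$. The term of order $1/t$ in $L\psi=0$ gives $h_{n+1}(y,0)=h_n(y,0)$, and the first equation of~(\ref{chi}) then gives~(\ref{K}). The condition is not automatic: for $N=1$ we have $\psi_0=\exp\int_0^y\frac{a_0+\rho c_0}{1-\rho}$, with no branch points for any $a_0$, $c_0$. If $\sum u_n$ is real and nowhere zero, the change of variable $y\mapsto\int_0^y\sum u_n$ makes it constant.

Next suppose that (G1) and the conclusion of the theorem hold. Then $\deg\cD'\leqslant g+N-1$. The proof of Lemma~\ref{degree} gives~(\ref{ordW}) with the sign $\geqslant$, and the inequality is strict wherever (G2) fails. Summing over $z_0$ shows that (G2) fails nowhere.

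\subsection{Inverse spectral problem}

Now take arbitrary spectral data. The space $\cL_y(F)$ consists of the sections of a line bundle of degree $\deg F$, namely $\mathcal{O}(F)$ twisted by the transition function $e^{y/\lambda}$ around $Q$. Call $\cD$ \emph{generic} if $\cL_y(F)=0$ for all real $y$ and all $F$ of degree $g-1$ such that $F-\cD$ is supported at the marked points $Q$, $P^\pm_i$. This excludes countably many real one-parameter families of translates of the theta divisor, which is a set of measure zero in the Jacobian.

\begin{Theorem}\label{inverse}
Spectral data with generic $\cD$ have a Baker-Akhiezer function $\psi_n(y)$. Its orders at the points $P^\pm_i$ are exactly those of $\cE_n$, and it satisfies an equation $L\psi=0$ of the form~(\ref{semi}). The pair $(L,\psi)$ is unique up to a gauge transformation.
\end{Theorem}

\noindent{\bf Proof.} Adding a point to $F$ increases $\dim\cL_y(F)$ by at most one. By genericity and the Riemann-Roch theorem, $\cL_y(\cD-\cE_n)$ is one-dimensional, and its generator has the exact order $\cE_n-\cD$ at every marked point. The case $n=y=0$, where the generator is $1$, shows that $\cD$ contains no marked point. Normalize the generator $\psi_n(y)$ by $\psi_n(y)e^{-y/\lambda}=1$ at $Q$. It is analytic in $y$, since by Grauert's theorem~\cite{GR} the spaces of sections of a holomorphic family of line bundles form a holomorphic vector bundle wherever their dimension is constant.

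The poles of $\psi'_n$ and $\psi'_{n+1}$ at $Q$ cancel in their difference. So $\psi'_n-\psi'_{n+1}$, $\psi_n$ and $\psi_{n+1}$ all lie in $\cL_y(\cD-\cE_n+P^-_{n+1})$. This space has dimension at most two, and $\psi_n$, $\psi_{n+1}$ are independent because their orders at $P^-_{n+1}$ differ. Hence $\psi'_n-\psi'_{n+1}=a_n\psi_n+c_n\psi_{n+1}$ for unique $a_n(y)$, $c_n(y)$.

Any other Baker-Akhiezer function is $g_n(y)\psi_n(y)$. For any operator~(\ref{semi}) annihilating $\psi$, the pole at $Q$ gives $b_n=-d_n$. By the independence of $\psi_n$ and $\psi_{n+1}$, this operator is $d_nL$. $\Box$

\section{Spectral properties of the Laplace transformations}

In each case we find a divisor that bounds the poles of the transformed solution, and then normalize this solution. The sign $\sim$ denotes linear equivalence.

\subsection{Semi-discrete operators}

The next theorem needs no genericity. It applies to the operators of both Theorem~\ref{direct} and Theorem~\ref{inverse}.

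\begin{Theorem}\label{shift}
Let $L$ have the spectral data $(\Gamma,P^\pm_i,Q,[\lambda]_1,\cD)$. Then its Laplace transforms have spectral data with the same $\Gamma$, $P^+_i$, $Q$, $[\lambda]_1$ and with
\begin{align*}
\tilde P^-_i&=P^-_{i+1},&\tilde\cD&\sim\cD+P^-_1-Q&&\mbox{for the first type},\\
\hat P^-_i&=P^-_{i-1},&\hat\cD&\sim\cD-P^-_N+Q&&\mbox{for the second type}.
\end{align*}
\end{Theorem}

\noindent{\bf Proof.} Observe that $\partial$ lowers the order at $Q$ by exactly one and creates no other poles.

By the first equation in~(\ref{first}), $\tilde\psi_n\in\cL_y(\cD-\cE_n+P^-_{n+1})$. By the second one, $\tilde\psi_n$ has order exactly $1$ at $Q$. The new points $\tilde P^-_i$ give $\tilde\cE_n=\cE_n+P^-_1-P^-_{n+1}$, so
$$
\tilde\psi_n(y)\in\cL_y(F-\tilde\cE_n),\qquad F=\cD+P^-_1-Q.
$$
In particular, $\varphi=\tilde\psi_0(0)$ is a non-zero meromorphic function on $\Gamma$, and $\tilde\cD=F+(\varphi)$ is an effective divisor of degree $g$ not containing $Q$. The quotient $\tilde\psi_n(y)/\varphi$ lies in $\cL_y(\tilde\cD-\tilde\cE_n)$, has order $0$ at $Q$, equals $1$ for $n=y=0$, and is annihilated by $\tilde L$. It is the required Baker-Akhiezer function.

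By the first equation in~(\ref{second}), $\hat\psi_n$ lies in $\cL_y(\cD-\cE_n+Q)$ and has order exactly $-1$ at $Q$. The second one expresses $\hat\psi_n$ through $\hat\psi_{n-1}$ and $\psi_{n-1}$, so $\hat\psi_n$ also lies in $\cL_y(\cD-\cE_{n-1}+Q)$. The intersection of these spaces is
$$
\cL_y(\cD-\cE_n-P^-_n+Q)=\cL_y(\cD-P^-_N+Q-\hat\cE_n),
$$
since $\hat\cE_n=\cE_n+P^-_n-P^-_N$. It remains to divide by $\hat\psi_0(0)$ as before. $\Box$

\medskip
If $L$ is periodic and $\psi$ is its Floquet solution, then the new function is the normalized Floquet solution of the new operator, with the same multipliers. If $\cD$ is generic, then so are $\tilde\cD$ and $\hat\cD$, and by Theorem~\ref{inverse} the new data determine the new operator up to gauge.

\subsection{Discrete operators}

Here the spectral data are a curve $\Gamma$, points $P^\pm_i$ and $Q^\pm_i$ with $Q^+_i\ne Q^-_i$, and an effective divisor $\cD$ of degree $g$. Put $\cE_{0,0}=0$ and
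$$
\cE_{n+1,m}-\cE_{n,m}=Q^+_n-Q^-_n,\qquad\cE_{n,m+1}-\cE_{n,m}=P^+_m-P^-_m.
$$
An operator~(\ref{disc}) has these data if it annihilates a family of non-zero meromorphic functions $\psi_{n,m}\in\cL(\cD-\cE_{n,m})$ with $\psi_{0,0}=1$. Generic periodic operators have such data~\cite{K,O}; we do not reprove this earlier result. We assume that $\psi_{n,m+1}/\psi_{n,m}$ is not constant, as is the case for generic data.

\begin{Theorem}
The three generators preserve $\Gamma$ and act as follows, the points not listed being unchanged:
\begin{align*}
\Lambda^{++}_{12}&:&&P^-_i\mapsto P^-_{i+1},\quad Q^-_i\mapsto Q^-_{i-1},&\tilde\cD&\sim\cD+P^-_0-Q^-_{-1},\\
S_1&:&&Q^\pm_i\mapsto Q^\pm_{i-1},&\tilde\cD&\sim\cD+Q^+_{-1}-Q^-_{-1},\\
S_2&:&&P^\pm_i\mapsto P^\pm_{i-1},&\tilde\cD&\sim\cD+P^+_{-1}-P^-_{-1}.
\end{align*}
\end{Theorem}

\noindent{\bf Proof.} By the first equation in~(\ref{third}), $\tilde\psi_{n,m}$ is a non-zero element of $\cL(\cD-\cE_{n,m}+P^-_m)$. The second one expresses it through $\tilde\psi_{n-1,m}$ and $\psi_{n-1,m}$, so it also lies in $\cL(\cD-\cE_{n-1,m}+P^-_m)$. The intersection of these spaces is
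$$
\cL(\cD-\cE_{n,m}+P^-_m-Q^-_{n-1})=\cL(\cD+P^-_0-Q^-_{-1}-\tilde\cE_{n,m}),
$$
where $\tilde\cE_{n,m}$ is built from the new points. For $S_1$ we have
$$
\psi_{n-1,m}\in\cL(\cD-\cE_{n-1,m})=\cL(\cD+Q^+_{-1}-Q^-_{-1}-\tilde\cE_{n,m}),
$$
and similarly for $S_2$. In each case we divide by the new function at $n=m=0$, as in the proof of Theorem~\ref{shift}. $\Box$

\begin{thebibliography}{99}

\bibitem{DKN} B.~A.~Dubrovin, I.~M.~Krichever, S.~P.~Novikov, \emph{The Schr\"odinger equation in a periodic field and Riemann surfaces}, Soviet Math. Dokl. 17 (1976), 947--951.

\bibitem{GW1} F.~Gesztesy, R.~Weikard, \emph{Picard potentials and Hill's equation on a torus}, Acta Math. 176 (1996), 73--107.

\bibitem{GW2} F.~Gesztesy, R.~Weikard, \emph{A characterization of all elliptic algebro-geometric solutions of the AKNS hierarchy}, Acta Math. 181 (1998), 63--108.

\bibitem{GR} H.~Grauert, R.~Remmert, \emph{Coherent Analytic Sheaves}, Springer, 1984, Chapter 10.

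\bibitem{K77} I.~M.~Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys 32:6 (1977), 185--213.

\bibitem{K} I.~M.~Krichever, \emph{Two-dimensional periodic difference operators and algebraic geometry}, Soviet Math. Dokl. 32 (1985), 623--627.

\bibitem{K89} I.~M.~Krichever, \emph{Spectral theory of two-dimensional periodic operators and its applications}, Russian Math. Surveys 44:2 (1989), 145--225.

\bibitem{KBBT} I.~Krichever, O.~Babelon, E.~Billey, M.~Talon, \emph{Spin generalization of the Calogero-Moser system and the matrix KP equation}, Amer. Math. Soc. Transl. (2) 170 (1995), 83--119; arXiv:hep-th/9411160.

\bibitem{ND} S.~P.~Novikov, I.~A.~Dynnikov, \emph{Discrete spectral symmetries of low-dimensional differential operators and difference operators on regular lattices and two-dimensional manifolds}, Russian Math. Surveys 52:5 (1997), 1057--1116; arXiv:math-ph/0003009.

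\bibitem{NV} S.~P.~Novikov, A.~P.~Veselov, \emph{Exactly solvable two-dimensional Schr\"odinger operators and Laplace transformations}, Amer. Math. Soc. Transl. (2) 179 (1997), 109--132; arXiv:math-ph/0003008.

\bibitem{O} A.~A.~Oblomkov, \emph{Difference operators on two-dimensional regular lattices}, Teoret. Mat. Fiz. 127:1 (2001), 34--46.

\bibitem{OP} A.~A.~Oblomkov, A.~V.~Penskoi, \emph{Laplace transformations and spectral theory of two-dimensional semi-discrete and discrete hyperbolic Schr\"odinger operators}, Int. Math. Res. Not. 2005, no.~18, 1089--1126; arXiv:math-ph/0311036.

\end{thebibliography}
\end{document}
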